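# Experimentation with Hidden Effort and Inconclusive News

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents exert hidden effort to obtain public successes, whose common arrival rate is unknown. No success is conclusive, so a deviation creates lasting private information. For any prior with finite moments, I show that there is a unique strongly symmetric equilibrium in pure strategies. Everyone works at full intensity until total effort reaches a threshold that depends on the number of successes. Each agent's payoff falls short of the first best by at most the prize from one success, whatever the discount rate and the size of the team. For binary priors the threshold has a closed form, and payoffs exceed those of the symmetric Markov equilibrium with observable effort. If successes are rare, there is no other pure public perfect equilibrium.

## 1 Introduction

People who try out a new activity learn from each other's results, but seldom know how much work lies behind them. A laboratory sees the discoveries that others make with a new method, but not the hours they devote to it. A salesperson sees the contracts that colleagues sign in a new market, but not the calls they place. Moreover, one success rarely proves that the activity is worthwhile.

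These two features have been studied separately. Keller and Rady (2010) analyse Poisson bandits with inconclusive successes and observable effort. Bonatti and Hörner (2011, 2017) analyse hidden effort when the first piece of news resolves all uncertainty. To my knowledge, the Poisson bandit game with both features has not been solved. The difficulty is that an agent who deviates no longer shares the others' belief, and news never removes the disagreement. She can therefore combine deviations across arbitrarily many successes.

I solve for the symmetric equilibrium of this game, without restricting the success rate to two values. There is a unique strongly symmetric equilibrium in pure strategies (Theorem 1). Agents exert full effort until the team's cumulative effort reaches a threshold, and each success raises the threshold. Shirking does not pay because the others cannot see it, and so do not make up for it. Thresholds rise with the size of the team, so the encouragement effect survives without monitoring (Proposition 1).

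Each agent loses at most the prize from *one* success relative to the first best (Theorem 2). This bound is uniform in the prior, the discount rate and the number of agents, and it is sharp. In particular, the inefficiency vanishes as successes become small and frequent.

For the binary prior of Keller and Rady (2010), I obtain the equilibrium in closed form (Proposition 2). Agents experiment longer and earn more than in the symmetric Markov equilibrium with observable effort. Unlike the hidden-effort equilibrium, the latter remains inefficient as successes become small and frequent (Proposition 3).

Finally, symmetry need not be assumed if successes are rare (Proposition 4), whereas asymmetric equilibria can exist if they are frequent (Proposition 5). I do not characterise all asymmetric equilibria, nor mixed ones. By Theorem 2, none of them improves on the average payoff by more than one prize.

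Section 2 sets up the game. Section 3 presents the results and Section 4 concludes. Proofs are in the appendices.

### 1.1 Literature review

Strategic experimentation with observable effort was introduced by Bolton and Harris (1999), and developed for Poisson bandits by Keller, Rady and Cripps (2005) and Keller and Rady (2010). These papers study Markov equilibria under binary priors. In the last one, no such equilibrium has all agents using cutoffs. Hörner, Klein and Rady (2022) show that punishing observed deviations can restore efficiency, although other equilibria then yield only the single-agent payoff. Keller and Rady (2020) accommodate richer priors by removing discounting and adding a background signal. I keep discounting and need no such signal.

The closest work on hidden effort is by Bonatti and Hörner. In their 2011 paper, a single breakthrough benefits everyone and ends the game, and monitoring increases delay. In their 2017 paper, breakdowns are conclusive and monitoring raises welfare. News is also conclusive in Halac, Kartik and Liu (2017), Marlats and Ménager (2021) and Board and Meyer-ter-Vehn (2024), where full effort up to a cutoff already appears. Heidhues, Rady and Strack (2015) and Renault, Solan and Vieille (2025) study the opposite information structure, with public effort and private outcomes.

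That hidden effort is rewarded through its effect on others' beliefs goes back to Holmström (1999). Cetemen, Hwang and Kaya (2020) show that this force mitigates free-riding in teams, in a Gaussian model in which effort does not govern the speed of learning.

Two techniques come from Curello (2021), who studies hidden contributions to a public stock. He constructs an equilibrium by iterating a monotone operator. He proves uniqueness by bounding the gap between two equilibrium payoffs by the gap after the next arrival. His state is public, so deviations create no private information. Dealing with private beliefs is the main additional task here.

## 2 Model and welfare benchmark

There are $n\ge2$ agents, who discount at rate $r>0$ in continuous time. Agent $i$ privately chooses effort $a^i_t\in[0,1]$ at flow cost $ca^i_t$, where $c>0$ is the payoff of a safe activity. She obtains successes at rate $\lambda a^i_t$, and each pays her a prize $R>0$. Everyone sees when a success occurs and who obtains it.

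The rate $\lambda\ge0$ is common and unknown. Its prior $F$ has finite moments and gives positive probability to both $(0,c/R)$ and $(c/R,\infty)$. Hence no number of successes proves that effort is profitable. Unless I say otherwise, time and money are measured so that $c=R=1$. This replaces $r$ by $rR/c$. Monotonicity is weak unless called strict.

**Beliefs and payoffs.** The posterior depends only on the *state* $(m,x)$, where $m$ is the number of successes and $x$ is the team's cumulative effort. Let
$$w_m(x)=\int\lambda^me^{(1-\lambda)x}\,dF(\lambda),\qquad f_m(x)=\int(\lambda-1)\lambda^me^{(1-\lambda)x}\,dF(\lambda).\tag{1}$$
Write $f=g-l$, where the gain $g$ and the loss $l$ are defined by replacing the factor $\lambda-1$ with $\max\{\lambda-1,0\}$ and $\max\{1-\lambda,0\}$. For any family $\psi=(\psi_m)_{m\ge0}$, let $\psi^+_m=\psi_{m+1}$, and let $\psi'$ be the derivative in $x$. Each $\psi\in\{w,f,g,l\}$ satisfies $\psi'+\psi^+-\psi=0$. Moreover,
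$$f=w^+-w,\qquad -f'=f^+-f>0,\qquad\lim_{x\to\infty}f_m(x)=-\infty.\tag{2}$$

The term $\lambda^me^{(1-\lambda)x}$ is the likelihood ratio of $\lambda$ against the break-even rate $1$. Throughout, $\mathbb E$ denotes expectation *when successes arrive at rate one per unit of effort*, and families inside $\mathbb E$ are evaluated at the current state. By a change of measure, agent $i$'s continuation payoff at $(m,x)$, multiplied by $w_m(x)$, is
$$u^i=\mathbb E\int_0^\infty e^{-rs}a^i_s\,f\,ds.\tag{3}$$
I work with these weighted payoffs. The initial weight is $w_0(0)=1$.

**Histories, strategies and solution concepts.** A history $h$ lists the times and authors of past successes. A *node* is a pair $(h,t)$, where $t$ is no earlier than the last success in $h$. A pure public strategy $\sigma^i$ measurably assigns an effort to each node. A profile $\sigma$ attaches a state $(m,x)$ to each node, with $x$ the total effort that $\sigma$ prescribes along $h$ up to $t$.

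A *public perfect equilibrium* (PPE) is a profile in which, at every node, each strategy is a best response given the posterior at the attached state. A *strongly symmetric equilibrium* (SSE) is a PPE in which all agents use the same strategy. I identify strategies that agree, after every history, at almost every time.

**Discussion of the assumptions.** Strategies may depend on time and on the whole history. Deviations are unrestricted: against public strategies, any pure private strategy is outcome-equivalent to a public one, and randomising cannot help.

The only observable deviation is a success by an agent who should have been idle. The definition of PPE treats it like any other success, leaving conjectures about past effort unchanged. The uniqueness results refer to this convention.

### 2.1 Social-welfare benchmark

Let $\bar a$ be average effort. The first-best average payoff is
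$$v^*_m(x)=\sup\ \mathbb E\int_0^\infty e^{-rs}\bar a_s\,f\,ds,\tag{4}$$
where the supremum is over all effort profiles starting at $(m,x)$. It bounds average payoffs under any form of monitoring or communication. By (2), $v^*$ is decreasing in $x$ and increasing in $m$.

## 3 Symmetric equilibrium

Take an increasing sequence $(k_m)_{m\ge0}$ in $\mathbb R_+$. The associated *threshold strategy* prescribes effort $1$ if $x<k_m$ and effort $0$ otherwise. Let $v$ be each agent's payoff when all follow it. Conditioning on the next success shows that each $v_m$ is continuous, and that
$$rv_m=f_m+n(v_m'+v_{m+1}-v_m)\ \text{ on }[0,k_m),\qquad v_m=0\ \text{ on }[k_m,\infty).\tag{5}$$

**Theorem 1.** *Exactly one increasing sequence $(k_m)$ has payoff $v\ge0$ and satisfies, for all $m$,*
$$f_m(k_m)+v_{m+1}(k_m)\le0,\quad\text{with equality if }k_m>0.\tag{6}$$
*The associated threshold strategy is the unique SSE.*

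The proof is in Appendix B, which also gives an iteration that computes the thresholds. Condition (6) equates the cost of a last unit of effort with its private return. That return is the expected success rate times the sum of the prize and the agent's payoff from restarting the team.

To see why deviations fail, consider an agent who has worked less than prescribed. She is more optimistic than the others, and wants to work off her backlog once they stop. She thus ends up doing the work that she skipped, only later. The value of this plan has an explicit form, and it bounds the payoff from every deviation.

For uniqueness, suppose that an SSE pays more than $v$ at some node. Incentives then require an excess at least as large after some later success. The same holds for a shortfall. But after many successes so little uncertainty remains that all weighted equilibrium payoffs are close together.

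From now on, $(k_m)$ and $v$ refer to the SSE. The proof of Theorem 1 also covers $n=1$, where it gives the single-agent optimum.

**Proposition 1.** *Thresholds and payoffs are increasing in $n\ge1$. Adding an agent strictly raises every positive threshold.*

The proof is in Appendix B. Agents persist beyond the single-agent threshold because a success makes the others work, and their results are still informative. They nonetheless ignore the value of their own successes to others. The next result bounds the cost of this.

**Theorem 2.** *At every state, $v^*-v\le w$. In the original units, each agent's equilibrium payoff is therefore at most $R$ below the first-best average payoff. No smaller multiple of $R$ is a valid bound for all $F$, $n$ and $r$.*

The proof is in Appendix C. Where the team has stopped, (6) says that one more success would be worth at most $-f=w-w^+$ to each agent. That success would not lower $v^*$. So the loss $v^*-v$ exceeds the loss after one more success by at most $w-w^+$. These differences telescope to at most $w$, the weighted value of one prize.

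### 3.1 Binary priors

Suppose that $\lambda=\lambda_1>1$ with probability $p$, and $\lambda=\lambda_0\in(0,1)$ otherwise. Let $\Delta=\lambda_1-\lambda_0$. I describe beliefs by the gain–loss ratio $\rho=g/l$, which equals the posterior odds times $(\lambda_1-1)/(1-\lambda_0)$. Let $\mu>0$ be the unique solution of
$$\mu\Delta-\lambda_0+\lambda_0(\lambda_0/\lambda_1)^\mu=r/n.\tag{7}$$
If everyone works exactly when $\rho$ exceeds a cutoff $\bar\rho\in(0,1)$, the payoff at $\rho\ge\bar\rho$ is
$$v^{\bar\rho}=\frac lr\left[\rho-1+(1-\bar\rho)(\bar\rho/\rho)^\mu\right].\tag{8}$$
Keller and Rady (2010) show that the first best is attained by the cutoff $\rho_*=\mu/(1+\mu)$.

**Proposition 2.** *In the SSE, agents work exactly when $\rho>\rho_e$, where*
$$\rho_e=\frac{\nu}{1+\nu},\qquad\nu=\mu+\frac{n-1}{n}\cdot\frac r\Delta.\tag{9}$$

With observable effort there is a unique symmetric Markov perfect equilibrium (Keller and Rady 2010, Proposition 4). It has two cutoffs, with $\rho_*<\rho_{\rm obs}<\rho_\dagger<1$. Effort is zero up to $\rho_{\rm obs}$, interior between the cutoffs, and one from $\rho_\dagger$ onwards. Its payoff is continuously differentiable in the belief and solves the agents' Bellman equation. Write $v_{\rm obs}$ for the weighted payoff.

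**Proposition 3.**

*(a) We have $\rho_e<\rho_{\rm obs}$, and $v>v_{\rm obs}$ whenever $\rho>\rho_e$.*

*(b) Fix $n$. In the original units, let $r=1$, $R=\delta$, $c=1/\delta$, $\lambda_0=(1-\delta)/\delta^2$ and $\lambda_1=(1+\delta)/\delta^2$. With hidden effort, the loss relative to the first best is at most $\delta$. With observable effort, there is a prior $p$ at which the loss in the symmetric Markov equilibrium stays bounded away from zero as $\delta\to0$.*

Both propositions are proved in Appendix D. When effort is observed, an agent who pauses slows the decline of the common belief, and so shifts work onto others. Hiding effort removes this motive. In part (b), net payoffs from full effort approach a Brownian motion with drift $\pm1$, as in Bolton and Harris (1999).

### 3.2 Other equilibria

Whether symmetry is restrictive depends on how the break-even rate $c/R$ compares with the discount rate. I state both results in the original units.

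**Proposition 4.** *If $c/R\le r/4$, then the SSE is the unique PPE, for every $F$ and $n$.*

**Proposition 5.** *If $c/R>nr$, then there is a binary prior under which an asymmetric PPE exists.*

The proofs are in Appendix E. I have not optimised the constant $4$. An agent who idles while others work must fear losing this privilege if she succeeds. When successes are rare, the privilege is worth too little to keep her idle. When they are frequent, one agent can idle until the first success, after which the SSE is played.

## 4 Conclusion

Although hidden effort and inconclusive news generate lasting private beliefs off the equilibrium path, the symmetric equilibrium is unique and has a threshold form. It costs each agent at most one prize. The proofs use the fact that every arrival is good news. The case of inconclusive breakdowns remains open, as does a description of mixed equilibria.

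## Appendix A: Auxiliary results

Let $\kappa=1-1/n$. Since effort is bounded, $\lambda^{m_s}e^{(1-\lambda)x_s}$ is a martingale under $\mathbb E$, for every $\lambda$ and every effort profile. Hence so are $w,f,g,l$ and their shifts.

A family $\psi$ of locally Lipschitz functions has drift $n\bar a(\psi'+\psi^+-\psi)$. I apply Dynkin's formula to $e^{-rs}\psi$ up to the earlier of a fixed date and the $j$th success, and then let $j$ and the date diverge. In Lemma 1 this is legitimate because every term is dominated by a multiple of the martingale $g+l$ or $g^++l^+$. Terms multiplied by $e^{-r\tau}$ are zero when $\tau=\infty$.

**Lemma 1.** *Let $v$ be a continuous solution of (5) for an increasing sequence $(k_m)$, with $|v|\le(g+l)/r$. Let $o=v-f/r$. For any initial state, effort profile and stopping time $\tau\le\infty$,*
$$f=\mathbb E\Big[\int_0^\tau re^{-rs}f\,ds+e^{-r\tau}f\Big].\tag{10}$$
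*If $x_s\le k_{m_s}$ for all $s<\tau$, then*
$$v=\mathbb E\Big[\int_0^\tau e^{-rs}\{\bar af+(1-\bar a)rv\}\,ds+e^{-r\tau}v\Big],\tag{11}$$
*where, for each $i$, the term in braces equals*
$$a^if+(1-a^i)rv+(a^i-\bar a)ro.\tag{12}$$
*If $x_s\le k_{m_s+1}$ for all $s<\tau$, the same holds for $(v^+,f^+,o^+)$.*

*Proof.* The drift of $f$ is zero. By (5), the drift of $v$ is $\bar a(rv-f)$ when $x_s<k_{m_s}$. This is also true at almost every time with $x_s=k_{m_s}$, since no effort is exerted then. Dynkin's formula gives (10) and (11), and (12) is algebra. The argument for $v^+$ is identical. ∎

In particular, any such $v$ is the payoff of the threshold strategy $(k_m)$.

Let $\epsilon_m=r^{-1}\int|\lambda-1|(\lambda e^{1-\lambda})^m\,dF$. Since $\lambda e^{1-\lambda}<1$ for $\lambda\ne1$, the sequence $\epsilon_m$ decreases to zero.

**Lemma 2.** *We have $g_m(x)\le r\epsilon_m$ for $x\ge m$, and $l_m(x)\le r\epsilon_m$ for $x\le m$. The interval $[\max\{0,f/r\},\,g/r]$ has length at most $\epsilon_m$ and contains every PPE payoff.*

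*Proof.* The function $g_m$ is decreasing, $l_m$ is increasing, and $g_m(m)+l_m(m)=r\epsilon_m$. The interval has length $\min\{g,l\}/r$. An agent secures $0$ by never working and $f/r$ by always working. She gets at most $g/r$, by (3). ∎

For a function $d$ on nodes, let $d[j]$ be its value immediately after a success by $j$. Let $\dot d$ be its time derivative while no success occurs. Given a PPE $\sigma$ with payoffs $u^i$, define
$$\tilde u^i=\mathbb E\int_0^\infty e^{-rs}\sigma^i f^+\,ds,\qquad S^i=f+u^i[i]-\tilde u^i.$$

**Lemma 3.** *In any PPE, after every history, for almost every $t$ and every $i$,*
$$\dot u^i=ru^i-\sigma^if-\sum_j\sigma^j(u^i[j]-u^i),\tag{13}$$
$$\sigma^i>0\Rightarrow S^i\ge0,\qquad\sigma^i<1\Rightarrow S^i\le0.\tag{14}$$

*Proof.* Conditioning on the next success shows that $u^i$ is locally Lipschitz in $t$ and satisfies (13).

For (14), fix a history and count time from its last success. Let $\pi_\lambda$ be $i$'s unweighted continuation payoff conditional on $\lambda$, so that $|\pi_\lambda|\le|\lambda-1|/r$. Then $u^i$ and $\tilde u^i$ are the integrals of $\pi_\lambda$ and $\lambda\pi_\lambda$ against $\lambda^me^{(1-\lambda)x}dF$. Also
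$$\dot\pi_\lambda=r\pi_\lambda-\sigma^i(\lambda-1)-\lambda\sum_j\sigma^j(\pi_\lambda[j]-\pi_\lambda).$$

Let $\eta=\mathbf 1\{S^i>0\}-\sigma^i$ and $\alpha\in(0,1)$. Suppose that $i$ exerts $\sigma^i+\alpha\eta$ until the next success and follows $\sigma^i$ afterwards. Let $x^\alpha_t$ be the resulting total effort while no success occurs. Differentiating $e^{-rt-\lambda(x^\alpha_t-x_0)}\pi_\lambda$ shows that her gain, conditional on $\lambda$, is
$$\alpha\int_0^\infty e^{-rt-\lambda(x^\alpha_t-x_0)}\,\eta\,\{\lambda-1+\lambda(\pi_\lambda[i]-\pi_\lambda)\}\,dt.$$
Integrate against $\lambda^me^{(1-\lambda)x_0}dF$, divide by $\alpha$, and let $\alpha\to0$. Dominated convergence gives $\int_0^\infty e^{-rt-(x_t-x_0)}\eta S^i\,dt\le0$. Since $\eta S^i\ge0$, it vanishes almost everywhere. ∎

Call a node *regular* if (13) and (14) hold there. Since $f^+\ge f$, we have $\tilde u^i\ge u^i$. Hence, at regular nodes,
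$$\sigma^i>0\ \Rightarrow\ 0\le u^i\le f+u^i[i].\tag{15}$$

The last lemma adapts the backward-induction argument of Curello (2021).

**Lemma 4.** *Let $K\ge0$. Let $d$ be a function on nodes that is locally Lipschitz in $t$, with $d\le\epsilon_m$ at nodes with $m$ successes. Suppose that, after every history and for almost every $t$, $\dot d\ge rd$ whenever $d>K$ and $d>d[j]$ for all $j$. Then $d\le K$.*

*Proof.* Let $\bar d_m$ be the larger of $K$ and the supremum of $d$ over nodes with at least $m$ successes. Suppose that $d>\bar d_{m+1}$ at a node with $m$ successes. Then $d$ grows at least exponentially from that time onwards, contradicting $d\le\epsilon_m$. Hence $\bar d_0=\bar d_m\le\max\{K,\epsilon_m\}$ for all $m$. ∎

## Appendix B: Proofs of Theorem 1 and Proposition 1

I construct the thresholds, verify that they form an SSE, and then prove uniqueness. Write $\phi=f+v^+$ and $o=v-f/r$.

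### B.1 Construction

Let $\mathcal V$ be the set of families $\psi$ with $0\le\psi\le g/r$ that are decreasing in $x$ and increasing in $m$. For $\psi\in\mathcal V$, define
$$(P\psi)_m(x)=\int_x^\infty e^{-(1+r/n)(y-x)}\Big(\frac{f_m(y)}n+\psi_{m+1}(y)\Big)\mathbf 1\{f_m(y)+\psi_{m+1}(y)>0\}\,dy.$$

**Lemma 5.** *Suppose that $\psi\in\mathcal V$ and $\psi\le P\psi$, as holds for $\psi=0$. Then $P^j\psi$ increases to the payoff $v\in\mathcal V$ of an increasing sequence $(k_m)$ satisfying (6). Moreover, $v_m>0$ on $[0,k_m)$, and $\phi$ is strictly decreasing in $x$ and strictly increasing in $m$.*

*Proof.* On $\mathbb R\times\mathbb R_+$, the map $(f,\psi)\mapsto(f/n+\psi)\mathbf 1\{f+\psi>0\}$ is nonnegative, increasing in both arguments, and left-continuous in $\psi$. So $P$ is increasing and preserves increasing limits. By (2), $P\psi$ is decreasing in $x$ and increasing in $m$. Since $g'=g-g^+$,
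$$(P\psi)_m(x)\le\int_x^\infty e^{-(1+r/n)(y-x)}\Big(\frac{g_m(y)}n+\frac{g_{m+1}(y)}r\Big)dy=\frac{g_m(x)}r.$$
Thus $P$ maps $\mathcal V$ to itself, and $P^j\psi$ increases to a fixed point $v$. Being a fixed point, $v$ is continuous.

By (2), $\phi$ has the stated monotonicity and $\phi_m(x)\to-\infty$ as $x\to\infty$. So $k_m=\min\{x\ge0:\phi_m(x)\le0\}$ is finite and increasing, and satisfies (6). The equation $v=Pv$ gives (5) and the positivity of $v_m$ on $[0,k_m)$. By Lemma 1, $v$ is the payoff of $(k_m)$. ∎

**Lemma 6.** *Suppose that an increasing sequence $(k_m)$ satisfies (6) and has payoff $v\ge0$. Let $\tau$ be the time at which the threshold strategy stops. Then $ro=-\mathbb E[e^{-r\tau}f]\ge0$ at every state. For $x<k_m$,*
$$\phi\ge(1+r)v\qquad\text{and}\qquad v'\le\kappa(f-rv).\tag{16}$$

*Proof.* The formula for $o$ follows from (10), since $v=\mathbb E\int_0^\tau e^{-rs}f\,ds$. Its sign follows because $f_m\le0$ on $[k_m,\infty)$, by (2) and (6).

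If $x<k_m$, the strategy stops at a positive threshold, where $\phi=0$. Add (10) to the version of (11) for $v^+$ to obtain
$$\phi=\mathbb E\int_0^\tau e^{-rs}(f^++rf)\,ds\ge(1+r)v.$$
By (5), $v'=(rv-f)/n+v+f-\phi$, which gives the second inequality. ∎

### B.2 Existence

Take any sequence as in Lemma 6. Every node then has $x\le k_m$. Start from any such state, and let one agent use an arbitrary effort process $a$. Let $\sigma_s$ be prescribed individual effort and $x_s$ prescribed total effort. Define
$$Y_s=\int_0^s(\sigma-a),\qquad z_s=Y_s-\min_{s'\le s}Y_{s'},\qquad y_s=x_s-z_s.$$
The *backlog* $z$ is nonnegative, and $y$ is increasing. True total effort is $x_s-Y_s\ge y_s$. By (2), evaluating $f$ at $y_s$ can only overstate the deviator's flow payoff in (3).

Consider the process
$$\Psi=\frac{f_m(y)}r+e^{-r\kappa z}o_m(y).\tag{17}$$
Initially $z=0$ and $\Psi=v$.

First, $\Psi\ge0$. Indeed, $y+z\le k_m$. By (16) and (2), the derivative of $q\mapsto e^{r\kappa q}v_m(y+q)$ on $[0,z)$ is at most $\kappa e^{r\kappa q}f_m(y)$. Hence
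$$0\le e^{r\kappa z}v_m(y+z)\le v_m(y)+(e^{r\kappa z}-1)f_m(y)/r=e^{r\kappa z}\Psi.$$

Second, at almost every time,
$$af_m(y)+\operatorname{drift}(\Psi)\le r\Psi.\tag{18}$$
There are two cases.

- If $y<k_m$, then $z>0$ or $\sigma=1$, so $\dot z=\sigma-a$ almost everywhere. Thus $\dot y=a+(n-1)\sigma$, which is the arrival rate of successes under $\mathbb E$. So $f_m(y)$ has no drift. By (5), $o'+o^+-o=ro/n$. Therefore
$$\operatorname{drift}(\Psi)=e^{-r\kappa z}o_m(y)\Big(\frac rn\dot y-r\kappa\dot z\Big)=ar\,e^{-r\kappa z}o_m(y)=a\,(r\Psi-f_m(y)).$$
This gives (18), since $a\le1$ and $\Psi\ge0$.
- If $y=k_m$, then $z=\sigma=\Psi=0$, and $\dot y=\dot z=0$ almost everywhere. The drift is $av_{m+1}(k_m)$, so (18) follows from (6).

Let $\tau_j$ be the earlier of date $j$ and the $j$th success. Dynkin's formula, (18) and $\Psi\ge0$ give
$$v\ge\mathbb E\int_0^{\tau_j}e^{-rs}a_sf_{m_s}(y_s)\,ds\ge\mathbb E\int_0^{\tau_j}e^{-rs}a_sf_{m_s}(x_s-Y_s)\,ds.$$
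The last term converges to the deviator's payoff, by dominated convergence. So the threshold strategy is an SSE.

### B.3 Uniqueness

Let $(k_m)$ and $v$ be as in Lemma 5. In any PPE, the gap $d=u^i-v$ satisfies $|d|\le\epsilon_m$, by Lemmas 2 and 6. Let $\bar\sigma$ be average effort. By (5), (13) and (15), almost everywhere,
$$x<k_m\ \Rightarrow\ \dot d=rd+(1-\sigma^i)rv+(\sigma^i-\bar\sigma)ro+\sum_j\sigma^j(d-d[j]),\tag{19}$$
$$x\ge k_m,\ \sigma^i>0\ \Rightarrow\ 0\le d\le\phi+d[i]\le d[i].\tag{20}$$
Now fix an SSE. Effort $\sigma$ and the values $u$ and $\tilde u$ are common to all agents.

*Step 1: $u\le v$.* Suppose that $d>0$ and $d>d[j]$ for all $j$. If $x<k_m$, then (19) gives $\dot d\ge rd$. If $x\ge k_m$, then (20) forces $\sigma=0$, so $\dot d=rd$ by (13). Lemma 4 gives $d\le0$.

By (20), no effort is therefore exerted where $\phi<0$. Thus $x\le k_m$ at every node.

*Step 2: $u\ge v$.* Let $L=v-u$, and consider a node with $k_m>0$. By Step 1, Lemma 1 applies with $\tau=\infty$:
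$$L=\mathbb E\int_0^\infty re^{-rs}(1-\sigma)v\,ds,$$
$$v^+=\tilde u+\mathbb E\int_0^\infty re^{-rs}(1-\sigma)v^+ds,\qquad f=ru+\mathbb E\int_0^\infty re^{-rs}(1-\sigma)f\,ds.$$
Along the path, $\phi\ge(1+r)v$: this is (16) below the threshold, and both sides vanish at it. Adding the last two equations gives $\phi\ge\tilde u+ru+(1+r)L$. Since $S^i=\phi-L[i]-\tilde u$,
$$S^i\ge rv+L-L[i].\tag{21}$$

Suppose that $L>0$ and $L>L[j]$ for all $j$. Then $v>0$, so $x<k_m$. By (21) and (14), $\sigma=1$, and (19) gives $\dot L\ge rL$. Lemma 4 yields $L\le0$.

Hence $L=0$, and (21) forces $\sigma=1$ almost everywhere on $\{x<k_m\}$. Together with Step 1, this identifies $\sigma$ with the threshold strategy. By Section B.2, a second sequence as in Theorem 1 would give a second SSE. This proves Theorem 1. ∎

### B.4 Proof of Proposition 1

Suppose that $k_m>0$. Then $\phi_{m+1}(k_m)>0$, so $k_{m+1}>k_m$ and $f_m(k_m)=-v_{m+1}(k_m)<0$. By Lemma 6, $o_m>0$ on $[0,k_m)$. On this interval,
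$$v'+v^+-v=\frac{ro}n>\frac{rv-f}{n+1}.$$
Let $\hat P$ be the operator for $n+1$ agents. Integrating gives $v\le\hat Pv$, strictly where $x<k_m$. By Lemma 5 and Theorem 1, the equilibrium payoff with $n+1$ agents satisfies $\hat v\ge\hat Pv\ge v$. So its thresholds satisfy $\hat k_m\ge k_m$. If $k_m>0$, then $f_m(k_m)+\hat v_{m+1}(k_m)>0$, so $\hat k_m>k_m$. ∎

## Appendix C: Proof of Theorem 2

Let $e_m$ be the supremum of $\max\{v^*-v-w,0\}$ over states with at least $m$ successes. Since $v\le v^*\le g/r$, Lemma 2 gives $e_m\le\epsilon_m$. It suffices to show that $v^*_m-v_m-w_m\le e_{m+1}$. For then $e_m$ is constant in $m$, and hence zero.

If $x\ge k_m$, then $v_m=0$ and $f_m\le-v_{m+1}$. Using (2) and $v^*_m\le v^*_{m+1}$,
$$v^*_m-w_m\le v^*_{m+1}-w_{m+1}+f_m\le v^*_{m+1}-w_{m+1}-v_{m+1}\le e_{m+1}.$$

If $x<k_m$, fix any effort profile. Let $\tau$ be the first time at which a success occurs or total effort reaches $k_m$. The profile's average payoff is at most $\mathbb E[\int_0^\tau e^{-rs}\bar af\,ds+e^{-r\tau}v^*]$. By (11) and $v\ge0$,
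$$v\ge\mathbb E\Big[\int_0^\tau e^{-rs}\bar af\,ds+e^{-r\tau}v\Big].$$
Also $w\ge\mathbb E[e^{-r\tau}w]$, since $w$ is a positive martingale. So the average payoff exceeds $v+w$ by at most $\mathbb E[e^{-r\tau}(v^*-v-w)]$. This is at most $e_{m+1}$, by the previous case. The bound follows.

For sharpness, use Proposition 2 and take a binary prior with $\rho=\rho_e$, so that $v=0$. As $n\to\infty$, (7) and (9) give $\mu\to0$, $\rho_*\to0$, $\rho_*^\mu\to1$ and $\rho_e\to r/(r+\Delta)$. By (8), the loss converges to $(1-p)(1-\lambda_0)/(r+\Delta)$, where $p$ is the limiting prior. Now let $r\to0$, so that $p\to0$, and then let $\lambda_1\to1$. The loss tends to $1$. ∎

## Appendix D: Proofs of Propositions 2 and 3

Let $\gamma=\lambda_1/\lambda_0$ and $\beta=\lambda_0\gamma^{-\mu}$. We have $\rho^+=\gamma\rho$, $\rho'=-\Delta\rho$, $l^+=\lambda_0l$ and $l'=(1-\lambda_0)l$. By (7), the family $\theta=l\rho^{-\mu}$ satisfies
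$$\theta^+=\beta\theta,\qquad\theta'=(1-\beta+r/n)\theta.\tag{22}$$
So (8) solves (5), and it is the cutoff payoff by Lemma 1.

For $\bar\rho\in[\rho_*,1)$, the bracket in (8) is strictly convex in $\rho$, with value zero and nonnegative slope at $\bar\rho$. It is therefore positive and increasing for $\rho>\bar\rho$. It is also strictly decreasing in $\bar\rho$, because $(1-\bar\rho)\bar\rho^{\mu}$ is.

*Proof of Proposition 2.* For such a cutoff, $r(f+(v^{\bar\rho})^+)/l$ is increasing in $\rho$. By (7) and (9), $\nu\Delta=r+\lambda_0-\beta$. So its value at $\rho=\bar\rho$ is
$$r(\bar\rho-1)+\lambda_1\bar\rho-\lambda_0+\beta(1-\bar\rho)=\Delta\{\bar\rho-\nu(1-\bar\rho)\}.\tag{23}$$
This vanishes at $\bar\rho=\rho_e>\rho_*$. The thresholds induced by $\rho_e$ thus satisfy (6) and have nonnegative payoff. Theorem 1 applies. ∎

*Proof of Proposition 3.* Let $\sigma$ be effort in the Markov equilibrium, and let $Q=v_{\rm obs}'+v_{\rm obs}^+-v_{\rm obs}$. The Bellman equation reads $rv_{\rm obs}=\sigma f+n\sigma Q$. It requires $f+Q\ge0$ where $\sigma>0$, with equality where $\sigma$ is interior. At $\rho_{\rm obs}$ we have $v_{\rm obs}=v'_{\rm obs}=0$. Hence
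$$f+v_{\rm obs}^+=0\ \text{ at }\rho_{\rm obs},\qquad rv_{\rm obs}\ge(n-1)\sigma\,l(1-\rho)\ \text{ everywhere}.\tag{24}$$
For $\bar\rho\in[\rho_*,\rho_{\rm obs}]$ and $\rho\ge\bar\rho$, applying (11) along the Markov equilibrium path gives
$$v^{\bar\rho}-v_{\rm obs}=\mathbb E\int_0^\infty re^{-rs}(1-\sigma)v^{\bar\rho}\,ds.\tag{25}$$

(a) Take $\bar\rho=\rho_{\rm obs}$. Then (25) is positive for $\rho>\rho_{\rm obs}$, since the region of interior effort is reached with positive probability. By (24), the expression (23) is positive at $\rho_{\rm obs}$. So $\rho_{\rm obs}>\rho_e$, and $v=v^{\rho_e}>v^{\rho_{\rm obs}}\ge v_{\rm obs}$ for $\rho>\rho_e$.

(b) The first claim is the bound in Theorem 2. For the second, normalise units, so that $\lambda_0=1-\delta$, $\lambda_1=1+\delta$ and $r=\delta^2$. Expanding (7) shows that $\mu$ converges to the positive root of $2\mu(1+\mu)=1/n$.

By (8), there are a nondegenerate compact interval $J$ and $\eta>0$ such that, for all small $\delta$, we have $J\subset(\rho_*,1)$ and $\eta\le rv^*/l\le(1-\rho)/2$ on $J$. By (24), $\sigma\le1/2$ on $J$. Choose $p$ so that the initial ratio $\rho=p/(1-p)$ is the midpoint of $J$.

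Conditional on $\lambda=\lambda_0$, the process $\rho$ is a martingale. While it is in $J$, its predictable quadratic variation grows at rate at most $n\Delta^2/\lambda_0=4nr/\lambda_0$. By Doob's inequality, there is $t_0>0$, independent of $\delta$, such that $\rho$ stays in $J$ until time $t_0/r$ with probability at least $1/2$.

The density of this conditional law with respect to the law underlying $\mathbb E$ is $l$ divided by its initial value $(1-p)\delta$. So (25), with $\bar\rho=\rho_*$, gives
$$v^*-v_{\rm obs}\ge\frac{(1-p)\,\eta\,(1-e^{-t_0})}{4\delta}.$$
Returning to the original units multiplies this by $\delta$. ∎

## Appendix E: Proofs of Propositions 4 and 5

### E.1 Proof of Proposition 4

In normalised units, $r\ge4$. Fix a PPE $\sigma$.

*Step 1: outer thresholds.* Let
$$\chi=f^++(r-1)f=\int(\lambda-1)(\lambda-1+r)\lambda^me^{(1-\lambda)x}\,dF.$$
Then $-\chi'=\chi^+-\chi>0$, and $\chi_m\to-\infty$. So $\xi_m=\min\{x\ge0:\chi_m(x)\le0\}$ is finite and increasing. Let $B_m=-f_m(\xi_m)$, which is positive since $\chi>rf$.

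I claim that $B_{m+1}\le B_m$. This follows from (2) if $\xi_{m+1}=\xi_m$. Otherwise $\chi_{m+1}(\xi_{m+1})=0\ge\chi_m(\xi_m)$, which says that $\int(\lambda-1+r)\Theta\,dF\ge0$, where
$$\Theta(\lambda)=(\lambda-1)\big(\lambda^{m+1}e^{(1-\lambda)\xi_{m+1}}-\lambda^me^{(1-\lambda)\xi_m}\big).$$
For $\lambda\notin\{0,1\}$, $\Theta$ has the sign of $\frac{\log\lambda}{\lambda-1}-(\xi_{m+1}-\xi_m)$. Hence there is $\hat\lambda>0$ such that $\Theta\ge0$ below $\hat\lambda$ and $\Theta\le0$ above it. Therefore
$$(\hat\lambda-1+r)(B_m-B_{m+1})=(\hat\lambda-1+r)\int\Theta\,dF\ge\int(\lambda-1+r)\Theta\,dF\ge0.$$

*Step 2: $x\le\xi_m$ at every node.* Let $\bar B_m$ be the supremum of $\max\{-f,0\}$ over regular nodes with at least $m$ successes at which someone works (zero if there are none). At such a node, (15) gives $-f\le\min\{l,g^+/r\}$. By Lemma 2, $g_{m+1}(x)/r\le\epsilon_{m+1}$ for $x\ge m+1$, and $l_m(x)\le e\,l_m(m)\le er\epsilon_m$ for $x\le m+1$. Thus $\bar B_m\to0$.

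Suppose that $i$ works at a regular node with $x>\xi_m$. Since $-f$ rises only through effort, after a success at this node it never exceeds $\max\{-f^+,\bar B_{m+1}\}$. Comparing with the payoff $f^+/r$ from always working gives $ru^i[i]\le\max\{0,f^++\bar B_{m+1}\}$. By (15), $0<-rf\le f^++\bar B_{m+1}$. Hence
$$B_m<-f\le\chi+\bar B_{m+1}<\bar B_{m+1}.\tag{26}$$
At all other nodes with $m$ successes at which someone works, $-f\le B_m$. So $\bar B_m\le\max\{B_m,\bar B_{m+1}\}$. Iterating and using Step 1 gives $\bar B_m\le B_m$. Then (26) is impossible, which proves the claim.

Applied to the SSE, the claim gives $k_m\le\xi_m$. If $\xi_m=0$, nobody works, as in the SSE. From now on I consider only nodes with $\xi_m>0$. At these,
$$f^+\ge(r-1)B_m>0,\qquad x<k_{m+1},\qquad ro,\ ro^+\in[0,B_m].\tag{27}$$
The first property holds because $\chi_m(\xi_m)=0$, and it implies the second. The third follows from Lemma 6 and Step 1.

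*Step 3: shirking.* Say that $i$ *shirks* at a regular node if $\sigma^i<1$. By (27) and Lemma 2, $\tilde u^i\le f^+/r\le u^i[i]$. So $f\le S^i\le0$ wherever $i$ shirks.

At such a node, integrate $(e^{-x}f)'=-e^{-x}f^+$ from $x$ to $\xi_m$. Using $f\le0$ and (27),
$$e^{-\xi_m}B_m\ge(r-1)B_m(e^{-x}-e^{-\xi_m}).$$
So the probability under $\mathbb E$ of any further success is at most $1-e^{-(\xi_m-x)}\le1/r$.

Define
$$D^i=\mathbb E\int_0^\infty e^{-rs}(1-\sigma^i)\sum_{j\ne i}\sigma^jB_{m_s}\,ds,\qquad I^i=\mathbb E\int_0^\infty re^{-rs}(1-\sigma^i)v\,ds.$$
Let $U$, $D$ and $I$ be the suprema of $u^i$, $D^i$ and $I^i$ over all $i$ and all nodes at which $i$ shirks. They are finite: $D^i\le nB_0/r$, and $u^i,I^i\le g/r\le\epsilon_0$ where $f\le0$.

The bounds $D^i\le D$ and $I^i\le I$ hold at every node. Indeed, both integrands vanish until the first time after which $\int(1-\sigma^i)$ is positive. The node reached then is a limit of nodes, with the same history, at which $i$ shirks, and $D^i$ and $I^i$ are continuous in $t$.

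*Step 4: four estimates.*

(a) $D\le(\frac r{r-1})^2U$. At a node where $i$ shirks, let $M=\int_0^\infty e^{-rs-(x_s-x)}\sum_{j\ne i}\sigma^j\,ds$, computed along the path without successes. Along the same path,
$$u^i=\int_0^\infty e^{-rs-(x_s-x)}\Big\{\sigma^i(f+u^i[i])+\sum_{j\ne i}\sigma^ju^i[j]\Big\}ds\ge\frac{r-1}rB_mM,$$
by (15), (27) and $u^i[j]\ge f^+/r$. By Step 3, $D^i\le B_mM+D/r$. Taking suprema gives (a).

(b) $u^i-v\le U$ at every node. Let $d=u^i-v$. At a regular node with $d>U$, we have $\sigma^i=1$. If also $d>d[j]$ for all $j$, then (20) forces $x<k_m$, and (19) gives $\dot d\ge rd$. Lemma 4 yields (b). By (15), effort is therefore exerted only where $\phi\ge-U$.

(c) $v-u^i\le I+\kappa D$ at every node. Apply (11) and (12) up to the first time that $x_s\ge k_{m_s}$. At that time $v=0\le u^i$. The claim follows from (27) and the inequality $\sigma^i-\bar\sigma\le\frac1n\sum_{j\ne i}(1-\sigma^j)\sigma^i$.

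(d) $ru^i+(1+r)I^i\le U+D+I$ wherever $i$ shirks. If $\phi<-U$, nobody works again, and the left side is zero. Otherwise $\phi\ge-U$ along the whole continuation, by (b). Hence $\phi\ge(1+r)v-U$ along it, by (16). Since $x_s<k_{m_s+1}$, Lemma 1 gives
$$\begin{aligned}\phi-\tilde u^i&=ru^i+\mathbb E\int_0^\infty re^{-rs}\{(1-\sigma^i)\phi+(\sigma^i-\bar\sigma)o^+\}\,ds\\&\ge ru^i+(1+r)I^i-U-D/n.\end{aligned}$$
The inequality uses (27) and $\bar\sigma-\sigma^i\le\frac1n(1-\sigma^i)\sum_{j\ne i}\sigma^j$. On the other hand, $S^i\le0$ and (c) give $\phi-\tilde u^i\le v^+-u^i[i]\le I+\kappa D$. This proves (d).

*Step 5: conclusion.* Taking suprema in (d) gives $I\le(U+D)/r$ and $rU\le U+D+I$. By (a) and $r\ge4$,
$$4U\le\Big(1+\frac1r\Big)\Big(1+\frac{r^2}{(r-1)^2}\Big)U\le\frac{125}{36}U.$$
Thus $U=D=I=0$. Since $I=0$, everyone exerts full effort where $x<k_m$. Since $U=0$, (b) shows that nobody works where $x>k_m$. So $\sigma$ is the SSE. ∎

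### E.2 Proof of Proposition 5

In normalised units, $nr<1$. Choose $\lambda_0\in(nr,1)$. By (7), $\mu\le(r/n+\lambda_0)/\Delta$, so $\beta\to\lambda_0$ as $\lambda_1\to\infty$. Fix $\lambda_1$ such that $\beta>nr$. For small $T>0$, choose $p$ so that $k_0=(n-1)T$.

Consider the following profile. Before the first success, agent 1 is idle, while the others exert full effort until time $T$ and then stop. After the first success, everyone follows the threshold strategy. By Section B.2, this is optimal after any success. It remains to check optimality at time zero, since every later node without a success is reached with positive probability.

Let agent $i$ use an arbitrary process $a$. This time let $z=\int(\sigma^i-a)$, which may be negative, so that $y=x-z$ is true total effort. Define $\Psi$ by (17), with $o$ replaced at all states by $\tilde o=(l/r)(1-\rho_e)(\rho_e/\rho)^\mu$. Evaluate $l$ and $\rho$ at $(m,y)$.

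Since $y+z\le k_m$, we have $\rho e^{-\Delta z}\ge\rho_e$. So $e^{-r\kappa z}\ge(\rho_e/\rho)^{\nu-\mu}$, and
$$r\Psi/l\ge\rho-1+(1-\rho_e)(\rho_e/\rho)^\nu\ge0.$$
The last inequality holds because the middle expression is convex, with value and slope zero at $\rho_e$. The computation in Section B.2 now gives
$$af+\operatorname{drift}(\Psi)-r\Psi=r\{(\bar\sigma-\sigma^i)e^{-r\kappa z}\tilde o-(1-a)\Psi\}.$$
After time $T$ or the first success, the right side is nonpositive, and it is zero if $i$ conforms throughout. By Dynkin's formula, her payoff is therefore at most $v_0(0)+rW(a)$, with equality if she conforms, where
$$W(a)=\int_0^T\{(\bar\sigma-\sigma^i)H(t,z_t)-(1-a_t)G(t,z_t)\}\,dt.$$
Here $a$ and $z$ are taken along the path without successes. The functions $H=e^{-rt-y}e^{-r\kappa z}\tilde o$ and $G=e^{-rt-y}\Psi$ are evaluated at $m=0$ and $y=(n-1)t-z$. By (22), $H(t,z)=H(t,0)e^{(\beta-r)z}$.

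If $i\ne1$, then $\bar\sigma-\sigma^i=-1/n$ and $z\ge0$. Since $\beta>r$ and $G\ge0$, full effort maximises $W$.

If $i=1$, then $\bar\sigma-\sigma^i=\kappa$ and $z_t=-A_t$, where $A_t=\int_0^ta\le T$. Let $H_0=H(T,0)$, which has a positive limit as $T\to0$. At $(T,0)$ we have $G=0$. There, $\partial_zG=0$ because $G(T,\cdot)\ge0$. Also $\partial_tG=-(n-1)\kappa rH_0$, because (5) and (6) give $v_0'(k_0^-)=-\kappa r\,o_0(k_0)$.

The second derivatives of $G$ are bounded, uniformly for small $T$. Hence
$$\begin{aligned}H(t,-A)-H(t,0)&=\{(r-\beta)H_0+O(T)\}A,\\ G(t,-A)-G(t,0)&=O(T)A,\\ G(t,0)&=\{(n-1)\kappa rH_0+O(T)\}(T-t).\end{aligned}$$
Since $\int_0^Ta_t(T-t)\,dt=\int_0^TA_t\,dt$, it follows that
$$W(a)-W(0)=\{\kappa(nr-\beta)H_0+O(T)\}\int_0^TA_t\,dt,$$
uniformly in $a$. This is nonpositive for small $T$, so the profile is an asymmetric PPE. ∎
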